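# Exact Rates for Empirical $(p,q)$-Gromov–Wasserstein Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the worst-case error of the plug-in estimator of $D_{p,q}^p$ for all $p,q>0$. Let $N$ be the smaller sample size and $d$ the smaller dimension. Leung, Okada and Wong recently found the rate for $q\ge1$, up to a factor $\log N$ at the critical dimension $d=2(p\wedge2)$. We remove the restriction on $q$ and show that the four critical cases behave differently. For $d=1,2,4$, the exact rates are $N^{-1/2}\log N$, $N^{-1/2}(\log N)^{1/2}$ and $N^{-1/2}$. For $d=3$, the rate is $N^{-1/2}(\log N)^{1/6+o(1)}$, where the lower bound requires the other dimension to be at least six. The upper bounds extend to Riemannian manifolds. Above the critical dimension, the second space may be any compact metric space.

## 1. Introduction

Let $(\mathcal X,d_{\mathcal X},\mu)$ and $(\mathcal Y,d_{\mathcal Y},\nu)$ be compact metric measure spaces, and let $p,q>0$. The $(p,q)$-Gromov–Wasserstein (GW) distance [Me, St] is given by
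$$D_{p,q}^p(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\iint\big|d_{\mathcal X}(x,x')^q-d_{\mathcal Y}(y,y')^q\big|^p\,d\gamma(x,y)\,d\gamma(x',y').$$
For empirical measures $\hat\mu_n,\hat\nu_m$ of independent i.i.d. samples, put
$$\mathrm{Err}_{n,m}(\mu,\nu)=\mathbb E\big|D_{p,q}^p(\hat\mu_n,\hat\nu_m)-D_{p,q}^p(\mu,\nu)\big|,\qquad N=n\wedge m,\qquad s=p\wedge2 .$$

In Euclidean spaces, bounds governed by the smaller dimension $d$ were proved for $(p,q)=(2,2)$ in [ZGMS], for even exponents in [Pa], and for $(2,1)$ in [LOW1]. Leung, Okada and Wong [LOW] then treated all $p>0$ and $q\ge1$. Their upper bound is $N^{-s/(d\vee2s)}$, multiplied by $\log N$ when $d=2s$. Their lower bound is $N^{-s/(d\vee 2s)}$ and holds for every $q>0$. The logarithm also appears in the recent minimax study of $(2,2)$-GW by Kato and Wang [KW], and in the corresponding bounds for optimal transport [FG, CRLVP, HSM].

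This leaves two questions: what is the rate when $q<1$, and what is the true factor at the critical dimension? This paper addresses both.

### 1.1 Setting and main results

For $n\ge16$, define
$$\Psi(n)=\begin{cases}
n^{-s/(d\vee2s)},&d\ne2s,\\
n^{-1/2}\log n,&d=1,\ p=1/2,\\
n^{-1/2}(\log n)^{1/2},&d=2,\ p=1,\\
n^{-1/2}(\log n)^{1/6}(\log\log n)^4,&d=3,\ p=3/2,\\
n^{-1/2},&d=4,\ p\ge2 .
\end{cases}$$

*Euclidean setting.* Let $\mathcal R_{n,m}$ be the supremum of $\mathrm{Err}_{n,m}$ over probability measures on the closed unit balls of $\mathbb R^{d_x}$ and $\mathbb R^{d_y}$.

**Theorem 1.1 (Euclidean bounds).** *Let $p,q>0$ and $d=d_x\wedge d_y$. The following hold for all large $N$, with constants depending only on $p,q,d_x,d_y$.*

*(a) $\mathcal R_{n,m}\le C\Psi(N)$.*

*(b) If $(d,p)\ne(3,3/2)$, then $\mathcal R_{n,m}\ge c\Psi(N)$.*

*(c) If $(d,p)=(3,3/2)$ and $d_x\vee d_y\ge6$, then $\mathcal R_{n,m}\ge cN^{-1/2}(\log N)^{1/6}$.*

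The order of the error is therefore determined, except when $(d,p)=(3,3/2)$. In that case a power of $\log\log N$ remains undetermined, and for $d_x\vee d_y\le5$ we have only the lower bound $N^{-1/2}$ of [LOW].

*Riemannian setting.* Part (a) is a special case of the next theorem.

**Theorem 1.2 (Riemannian upper bound).** *Let $p,q>0$. Let $\mathcal X$ be a compact subset of a complete connected $d$-dimensional Riemannian manifold $M$ without boundary, with the distance $d_M$. Let $\mathcal Y$ be a compact metric space, and let $N\ge16$.*

*(a) If $\mathcal Y$ has covering numbers $N_{\mathcal Y}(\varepsilon)\le A\varepsilon^{-d'}$ for $0<\varepsilon\le1$, then $\mathrm{Err}_{n,m}(\mu,\nu)\le C\Psi(N)$.*

*(b) Without this hypothesis, $\mathrm{Err}_{n,m}(\mu,\nu)\le C[\Psi(N)+N^{-1/2}\log^2N]$. In particular, the rate $N^{-s/d}$ holds for every $\mathcal Y$ when $d>2s$.*

*The constant depends only on $p,q,M,\mathcal X,\operatorname{diam}\mathcal Y$ and, in (a), on $A,d'$.*

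The proof also applies to a single quadratic cost. It gives the rate $N^{-1/2}$, with no logarithm, for the empirical $W_2^2$ cost between arbitrary measures on a bounded subset of $\mathbb R^4$ (Remark 3.6).

### 1.2 Proof overview

**Step 1: reduction.** We compare a sample with a random half of itself, using the local duality of [LOW]. Repeated halving is also used for dense optimization problems by Bei and Wu [BW]. We keep track of the fact that the resulting potentials are almost optimal. A subspace form of chaining (compare [Ta]) then leaves an approximation problem.

**Step 2: small $q$.** The cusp of $d_M(x,a)^q$ at $x=a$ matters only where $\mu$ is concentrated. A Calderón–Zygmund stopping time isolates those places and shows that they are of lower complexity.

**Step 3: the critical dimension.** For $p>1$, two almost optimal potentials can differ appreciably only across regions where the density drops. Each drop lowers the Hellinger affinity with Lebesgue measure, and these losses telescope over scales.

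For $d=4$ we use this in Minty's coordinates [Mi] on an optimal plan; a related midpoint construction appears in [KW]. For $d=3$, kinks of the potentials increase the contribution of a loss $H$ to $H^{5/6}$. Summing over $\log N$ scales gives the exponent $1/6$.

**Step 4: lower bounds.** For $d=1,2$, we combine a comparison from [LOW] with matching estimates. For $d=3$, we construct a potential with conical points at every scale.

### 1.3 Organization

Section 2 contains Step 1, Section 3 contains Steps 2 and 3, and Section 4 contains Step 4. Appendix A proves a geometric lemma needed for $d=3$.

## 2. Reduction to an approximation problem

We rescale so that both diameters are at most one, and write $\mu(f)=\int f\,d\mu$. Cover $\mathcal X$ by finitely many smooth bi-Lipschitz charts defined on $[0,1]^d$. Assign each point of $\mathcal X$ to one chart, in which it has coordinates in $[0,1)^d$. Put $\alpha=(p\wedge1)(q\wedge1)/2$.

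For a function $F$ in a chart, let
$$\operatorname{Rem}F(x,x')=F(x')-F(x)-\nabla F(x)\cdot(x'-x).$$
When $s\le1$, all gradient terms in such expansions are set to zero.

### 2.1 The kernel

Write $r=d_M(x,a)$, $\ell=d_{\mathcal Y}(y,b)^q$ and $G_\ell(r)=|r^q-\ell|^p-\ell^p$. Take a smooth dyadic partition $1=\chi_0+\sum_{i\ge i_0}\chi_i$ on $(0,\infty)$. Here $\chi_i$ is supported in $[2^{-i-1},2^{-i+1}]$, and $i_0$ is so large that $d_M^2$ is smooth at these distances.

Set $K_i=\chi_i(r)G_\ell(r)$. On $[1/2,2]$, the function $t\mapsto G_\ell(2^{-i}t)$ has Hölder norm of order $s$ at most $C2^{-iq(p\wedge1)}$, where order $2$ means $C^{1,1}$. Near $a$ we have $|\nabla r|\le C$ and $|\nabla^2r|\le C/r$. Hence, as functions of $x$,
$$|K_i|\le C2^{-i\alpha},\qquad|\nabla K_i|\le C2^{i(1-\alpha)},\qquad|\operatorname{Rem}K_i|\le C2^{i(s-\alpha)}|x'-x|^s.\tag{2.1}$$

For the remaining part we use a correction, as in [LOW]. Set $K_0=\chi_0G_\ell+\Omega$. If $s\le1$, take $\Omega=0$. Otherwise take a smooth function $\Omega(r)$ that vanishes near $0$ and makes $K_0$ nondecreasing in $r$ for every $\ell$.

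Outside any fixed ball around $a$, the function $d_M(\cdot,a)$ is uniformly Lipschitz and semiconcave in charts [LOW, Lemma 3.2 and Appendix B]. So, with a bounded supergradient in place of $\nabla K_0$,
$$\operatorname{Rem}K_0\le C|x'-x|^s.\tag{2.2}$$

Let $K=K_0+\sum_{i\ge i_0}K_i$, $J(\gamma)=\iint K\,d\gamma\,d\gamma$ and $D(\mu,\nu)=\min_{\Pi(\mu,\nu)}J$. The difference $D-D^p_{p,q}$ is a sum of two bounded quadratic functionals, each involving only one marginal. Their expected plug-in errors are $O(N^{-1/2})$, so it suffices to study $D$.

### 2.2 Halving and local duality

Let $\mu,\nu$ have finite supports $S_{\mathcal X},S_{\mathcal Y}$. Suppose that one of them, the *halved measure*, equals $\frac1{2n}\sum_{i\le2n}\delta_{w_i}$. Given independent uniform signs $\sigma_i$, put
$$\zeta=\frac1{2n}\sum_{i\le n}\sigma_i(\delta_{w_i}-\delta_{w_{n+i}}).$$
Let $(\mu_1,\nu_1)$ be obtained by adding $\zeta$ to the halved measure. We will prove
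$$\mathbb E|D(\mu_1,\nu_1)-D(\mu,\nu)|\le C\Psi(n).\tag{2.3}$$

This implies Theorem 1.2(a). Indeed, conditionally on the unordered pairs of observations with indices $i$ and $n+i$, the measure $\hat\mu_n$ has the law of $\hat\mu_{2n}+\zeta$. Double the two sample sizes alternately. The empirical values converge to $D(\mu,\nu)$ almost surely [Me; LOW, §1], and $\sum_k\Psi(2^kn)\le C\Psi(n)$.

Let $\mathcal C$ consist of the costs $c_\gamma=2\int K(\cdot\,;z')\,d\gamma(z')$, where $\gamma$ is a probability measure on $S_{\mathcal X}\times S_{\mathcal Y}$ whose first marginal is at most $2\mu$. A *triple* $t=(c,f,g)$ consists of $c\in\mathcal C$ and potentials satisfying
$$f(x)=\min_{y\in S_{\mathcal Y}}\{c(x,y)-g(y)\},\qquad g(y)=\min_{x\in S_{\mathcal X}}\{c(x,y)-f(x)\},\qquad\min_{S_{\mathcal X}}f=0.$$
These functions are uniformly bounded. Write $T_c$ for the optimal transport value, and set
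$$\operatorname{gap}(t)=T_c(\mu,\nu)-\mu(f)-\nu(g)\ge0.$$
Let $h_t$ be $f$ if $\mu$ is halved, and $g$ if $\nu$ is halved.

**Lemma 2.1 (Local duality, after [LOW, Proposition 2.1]).** *We have $|D(\mu_1,\nu_1)-D(\mu,\nu)|\le\sup|\zeta(h_t)|$, where $t$ ranges over triples that are dual optimal for $(\mu,\nu)$ or for $(\mu_1,\nu_1)$.*

*Proof.* Let $V_\tau$ be the value of $D$ after adding $\tau\zeta$, and let $\gamma$ attain it. Choose a plan $\pi$ and a triple $t$ that are optimal for $T_{c_\gamma}(\mu_1,\nu_1)$. For $\tau'>\tau$, the competitor $\gamma+\frac{\tau'-\tau}{1-\tau}(\pi-\gamma)$ gives
$$V_{\tau'}-V_\tau\le(\tau'-\tau)\zeta(h_t)+C\frac{(\tau'-\tau)^2}{(1-\tau)^2}.$$
Sum over finer and finer subdivisions of $[0,b]$, and let $b\uparrow1$ using the continuity of $V$. Then exchange the endpoints. ∎

### 2.3 Chaining with subspaces

Put $\epsilon_k=4^{-k}$ and $k_*=\lceil\log_4\sqrt n\rceil$. A family of subspaces is *admissible at level $k$* if it has at most $\exp(C\epsilon_k^{-2})$ members, each of dimension at most $C\epsilon_k^{-2}$. The distance to a family means the distance to the union of its members.

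**Proposition 2.2 (Approximation of potentials).** *Under the hypothesis of Theorem 1.2(a), there are admissible families $\mathcal V_k$ in $L^2$ of the halved measure such that every triple satisfies*
$$\sum_{k\le k_*}\epsilon_k^{-1}\operatorname{dist}(h_t,\mathcal V_k)\le C\big[\sqrt n\,\Psi(n)+(\sqrt n\operatorname{gap}(t))^{1/4}\big].\tag{2.4}$$
*Without that hypothesis, the same holds with $C\log^2n$ added to the right side.*

*Proof of Theorem 1.2, given Proposition 2.2.* The variable $\sqrt n\,\zeta(v)$ is subgaussian with variance proxy $\|v\|_2^2$, and $|\zeta(v)|\le\|v\|_2$.

Let $\Xi$ be the supremum of $\epsilon_k\sqrt n|\zeta(v)|$ over $k$ and over unit vectors $v\in V+V'$, with $V\in\mathcal V_k$, $V'\in\mathcal V_{k-1}$ and $\mathcal V_{-1}=\{\{0\}\}$. Taking $1/2$-nets of the unit spheres gives
$$\mathbb P(\Xi>x)\le\sum_k\exp\big(16^k(C-x^2/8)\big),$$
so $\mathbb E\Xi^2\le C$. Telescoping the best approximations of $h_t$ yields, for every triple,
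$$\sqrt n|\zeta(h_t)|\le C(1+\Xi)\big[\sqrt n\Psi(n)+(\sqrt n\operatorname{gap}(t))^{1/4}\big].\tag{2.5}$$

Suppose that $t$ is optimal for $(\mu_1,\nu_1)$. Let $t^*$ have the same cost and zero gap. Then $\operatorname{gap}(t)\le\zeta(h_t)-\zeta(h_{t^*})$, so (2.5) forces $\operatorname{gap}(t)\le C(1+\Xi)^2\Psi(n)$.

Substituting this into (2.5) and using Lemma 2.1 proves (2.3). Part (b) follows in the same way. ∎

## 3. Proof of the upper bound

It remains to prove Proposition 2.2. Dyadic cubes are half-open, and $\ell(Q)$ denotes the side length of $Q$.

### 3.1 Regularity of the costs

For a dyadic cube $Q$ in a chart, let $m(Q)$ be the $\mu$-mass within distance $C_1\ell(Q)$ of its image, where $C_1$ is large. Then $\sum_{\ell(Q)=r}m(Q)\le C$. Write $m_i(x)=m(Q)$ for the cube $Q\ni x$ of side $2^{-i}$.

Let $c^{(i)}$ be the part of $c\in\mathcal C$ that comes from $K_i$. It satisfies (2.1) with an extra factor $m_i(x)$, provided that $|x'-x|\le2^{-i}$ in the last estimate.

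**Lemma 3.1 (Stopping cubes).** *There are $\vartheta\in(1,2)$ and a forest of dyadic cubes $P$, with weights $a_P$ that decrease along branches, having the following properties.*

*(i) The roots are the chart cubes, with weight $1$. Cubes of the same generation $j$ are disjoint, and their weights satisfy $\sum a_P^\vartheta\le C2^{-j\alpha}$.*

*(ii) For $0<\eta<1$, let $S_P^\eta$ consist of those $x\in S_{\mathcal X}$ for which $P$ is the last cube containing $x$ with $a_P>\eta$. For each $c\in\mathcal C$ there are vectors $|\xi_P(x,y)|\le C$, independent of $\eta$, such that*
$$c(x',y)-c(x,y)\le a_P\big[\xi_P(x,y)\cdot(X'-X)+C|X'-X|^s\big]+C\eta\qquad(x,x'\in S_P^\eta).\tag{3.1}$$
*Here $X,X'$ are the coordinates of $x,x'$ after rescaling $P$ to the unit cube.*

The sets $S_P^\eta$ partition $S_{\mathcal X}$. Once $\eta<a_P$, the set $S_P^\eta$ shrinks as $\eta$ decreases. Applying Cauchy–Schwarz in each generation gives
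$$\sum_Pa_P\,\mu(P)^{1/2}\le C.\tag{3.2}$$

*Proof.* Put $\beta=\alpha/2$. For $j\ge1$, call $Q$ *$j$-heavy* if $m(Q)>(2^j\ell(Q))^{s-\beta}$. Generation $j$ consists of the maximal $j$-heavy cubes. For a cube $P$ of generation $j$, set
$$\theta_P=2^j\ell(P)\le1,\qquad a_P=2^{-j\alpha}\theta_P^{\,s\wedge1}.$$

By maximality, $P$ is not $(j+1)$-heavy. So its children in the forest are strictly smaller and have weight at most $2^{-\alpha}a_P$. At most $C\theta^{-(s-\beta)}$ cubes of generation $j$ have $\theta_P=\theta$. This gives (i) with $\vartheta=2-\beta/2$.

For $x\in S_{\mathcal X}\cap P$, let $h(x)$ be the side of the cube of generation $j+1$ containing $x$. It exists because $x$ is an atom of $\mu$. With $r=2^{-i}$, maximality gives
$$m_i(x)\le C\min\{1,(2^j(r\vee h(x)))^{s-\beta}\}.$$
Let $\xi_P$ be $\ell(P)/a_P$ times the sum of the supergradient of $c^{(0)}$ and of the gradients $\nabla c^{(i)}(x,y)$ with $r>h(x)$. When $s>1$, that sum has norm at most $C2^{j(1-\alpha)}$, so $|\xi_P|\le C$.

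Put $h=h(x)\vee h(x')\vee|x-x'|$. There are three kinds of error terms in (3.1).

- The values of $c^{(i)}$ with $r\le h$ contribute at most $Ch^\alpha(2^jh)^{s-\beta}$.
- The gradient terms with $h(x)<r\le h$ obey the same bound.
- The remainders with $r>h$, together with that of $c^{(0)}$, contribute at most
$$C|x-x'|^s\Big(1+\sum_rr^{\alpha-s}\min\{1,(2^jr)^{s-\beta}\}\Big)\le C2^{j(s-\alpha)}|x-x'|^s.$$

The total is at most $C2^{-j\alpha}(2^jh)^s$. If $h=|x-x'|$, this is at most $Ca_P|X-X'|^s$. Otherwise it is at most $C$ times the weight of a child containing $x$ or $x'$, and that weight is at most $\eta$. ∎

### 3.2 Entropy, noncritical dimensions, and the case $d=1$

We use two classical bounds on sup-norm metric entropy at radius $\delta$ on a cube [vW, §2.7]. A bounded class of $s$-Hölder functions, $s\le1$, has entropy $O(\delta^{-d/s})$. Uniformly bounded, uniformly Lipschitz convex functions have entropy $O(\delta^{-d/2})$ (Bronshtein's theorem).

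**Lemma 3.2 (Entropy).** *There is $\kappa\in(\vartheta,2)$ such that, in sup norm on the supports:*

*(i) the first potentials have entropy at most $C(\epsilon^{-d/s}+\epsilon^{-\kappa})$ at radius $\epsilon$;*

*(ii) $\mathcal C$ has entropy at most $C\epsilon^{-\kappa}$, under the covering hypothesis;*

*(iii) without that hypothesis, $\mathcal C$ has entropy at most $C\epsilon^{-2}\log^2n$ if $|S_{\mathcal Y}|\le2n$ and $\epsilon\ge1/n$.*

*Proof.* (i) Take $\eta=\epsilon$ and $\delta=\epsilon/a_P$. On $S_P^\epsilon$, (3.1) shows that $f/a_P$ is within $C\delta$ of the function
$$X'\mapsto\min_{x\in S_P^\epsilon}\{f(x)/a_P+\xi_x\cdot(X'-X)+C|X'-X|^s\},$$
where $\xi_x=\xi_P(x,y)$ for a point $y$ attaining $f(x)$.

For $s\le1$, this function is Hölder. For $s>1$, use $|v|^s\le\delta+\delta^{1-2/s}|v|^2$ to replace the last term by a quadratic, and apply Bronshtein's theorem after rescaling. In both cases the entropy is $C\delta^{-d/s}$, plus $C\log(2/\epsilon)$ for an additive constant. Sum over $a_P>\epsilon$ using Lemma 3.1(i).

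(ii) This is Maurey's sampling argument; compare [CKP]. The kernel is Hölder in each variable. Hence, for some $b>0$, we can partition $\mathcal X\times\mathcal Y$ into $O(\delta^{-b})$ sets on which $z'\mapsto K(\cdot\,;z')$ varies by at most $\delta$ in sup norm.

Subtract from $K(\cdot\,;z')$ its value at a chosen point of the set containing $z'$. Approximate the $\gamma$-integral of the difference using $\lceil\delta^{-b}\rceil$ independent samples. By Hoeffding's inequality and a union bound over a net of polynomial size, some sample has uniform error at most $C\delta^{1+b/2}\sqrt{\log(1/\delta)}$.

Rounding the sample points and the masses of the sets leaves $\exp(C\delta^{-b}\log(1/\delta))$ possibilities. So any $\kappa>2b/(b+2)$ works.

(iii) Sample $C\epsilon^{-2}\log n$ points from $\gamma$ directly. For both the union bound and the rounding, use the product of $S_{\mathcal Y}$ with a net of $\mathcal X$ of size $n^C$. ∎

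As in [HSM], the inequality $\|g-g'\|_\infty\le\|f-f'\|_\infty+\|c-c'\|_\infty$ transfers these bounds to the second potentials. Let $\mathcal V_k$ consist of the lines spanned by the elements of a net. Then
$$\operatorname{dist}(h_t,\mathcal V_k)\le C(\epsilon_k^{2s/d}+\epsilon_k^{2/\kappa}).$$
This proves (2.4) when $d\ne2s$ and when $d=1$.

Without the covering hypothesis, an extra term $C\epsilon_k\log n$ is needed when $\nu$ is halved. This proves the last assertion of Proposition 2.2.

From now on, $d=2s\in\{2,3,4\}$ and the covering hypothesis holds.

### 3.3 Comparing nearby potentials

Fix $\omega\in(0,1)$ with $\kappa(1+\omega)^2\le2$ and $2\omega\le(1-\omega)(2-\vartheta)$. Write $\epsilon=\epsilon_k$. By Lemma 3.2, the triples split into $\exp(C\epsilon^{-2})$ classes such that, within each class,
$$\|c-c_0\|_\infty\le\epsilon^{1+\omega},\qquad\|f-f_0\|_\infty\le\epsilon.$$

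Let $t$ and $t_0=(c_0,f_0,g_0)$ belong to the same class. Fix an optimal plan $\pi$ for $T_{c_0}(\mu,\nu)$, with support $\Gamma$. For $z=(x,y)$ and $z'=(x',y')$ in $\Gamma$, set
$$u(z)=f(x)-f_0(x),\qquad\rho(z,z')=c_0(x',y)-c_0(x,y)+c_0(x,y')-c_0(x',y')\ge0.$$
The slacks $e_1=c-f-g$ and $e_0=c_0-f_0-g_0$ are nonnegative. Put $e=\min\{3\epsilon,\ e_0+e_1+\epsilon^{1+\omega}\}$.

Add the two inequalities
$$f(x')-f(x)\le c(x',y)-c(x,y)+e_1(z),\qquad f_0(x)-f_0(x')\le c_0(x,y')-c_0(x',y')+e_0(z').$$
Together with $|u|\le\epsilon$, this gives the first bound below. The second follows from the definition of the slacks:
$$|u(z)-u(z')|\le\rho(z,z')+e(z)+e(z'),\qquad|g-g_0+u|\le e.\tag{3.3}$$

Define $\Delta_k(t)=(\operatorname{gap}(t)/\epsilon+\epsilon^\omega)^{1/4}$ and $\Delta=\Delta_k(t)+\Delta_k(t_0)$. Since $\pi(e_0)=\operatorname{gap}(t_0)$ and $\pi(e_1)\le\operatorname{gap}(t)+2\epsilon^{1+\omega}$,
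$$\epsilon^{1+\omega}\le\|e\|_{L^2(\pi)}\le C\epsilon\min\{1,\Delta^2\}.\tag{3.4}$$

**Lemma 3.3.** *There are numbers $B_k(t)\ge0$ whose sum over $k\le k_*$ is bounded by the right side of (2.4), and admissible families $\mathcal W_k(t_0)$ in $L^2(\pi)$, such that*
$$\operatorname{dist}(u,\mathcal W_k(t_0))\le\epsilon_k\,[B_k(t)+B_k(t_0)+C\Delta]$$
*whenever $t$ and $t_0$ are in the same class at level $k$.*

*Proof of Proposition 2.2, given Lemma 3.3.* In each class, choose $t_0$ that minimizes $B_k+\Delta_k$ up to a factor two.

If $\mu$ is halved, take the conditional expectations of the spaces in $\mathcal W_k(t_0)$ given $x$, and adjoin $f_0$. If $\nu$ is halved, condition on $y$ and adjoin $g_0$. The union over all classes is an admissible family $\mathcal V_k$. By (3.3) and (3.4),
$$\operatorname{dist}(h_t,\mathcal V_k)\le C\epsilon_k[B_k(t)+\Delta_k(t)].$$
Finally, $\sum_{k\le k_*}\Delta_k(t)\le C[1+(\sqrt n\operatorname{gap}(t))^{1/4}]$. ∎

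### 3.4 The case $d=2$, $p=1$

We follow the Fourier approach to matching problems in [BL1]. In a chart, $f$ is a minimum of finitely many functions whose gradients are bounded almost everywhere by $C+C\sum_i2^{i(1-\alpha)}m_i$. Since $\|m_i\|_{L^2(dx)}\le C2^{-i}$, the function $f$ is bounded in $H^1$. It is also uniformly $\alpha$-Hölder.

The Fejér mean of order $\lceil n^{1/\alpha}\rceil$ of its cosine series therefore approximates $f$ uniformly within $C/n$. Taking all charts together, this approximation has the form $Tv$. Here $\|v\|_{\ell^2}\le C$, and $T:\ell^2\to L^2(\mu)$ is a fixed operator with
$$\|T\|_{HS}^2\le C\sum_{j\in\mathbb N_0^2,\ |j|\le Cn^{1/\alpha}}(1+|j|^2)^{-1}\le C\log n.$$

Let $s_1\ge s_2\ge\cdots$ be the singular values of $T$, and let $V_k$ be spanned by the first $16^k$ left singular vectors. Let $v_{(l)}$ be the component of $v$ along the right singular vectors with indices in $(16^l,16^{l+1}]$. Then
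$$\sum_k4^k\operatorname{dist}(Tv,V_k)\le C\sum_l4^ls_{16^l}\|v_{(l)}\|\le C\|T\|_{HS}\|v\|.$$
Lemma 3.3 follows with $\mathcal W_k=\{V_k\}$ and $B_k(t)=4^k\operatorname{dist}(f,V_k)$.

### 3.5 The case $d=4$, $p\ge2$

*Affinities.* The following definitions apply in any dimension. For a finite measure $\lambda$ on a dyadic cube, set
$$A_k(\lambda)=\sum_{\ell(Q)=2^{-k}}\sqrt{\lambda(Q)|Q|},\qquad H_l(Q)=\sqrt{\lambda(Q)|Q|}-\sum_{Q'}\sqrt{\lambda(Q')|Q'|},$$
where $Q'$ runs over the descendants of $Q$ at depth $l$. At scales larger than the ambient cube, give $A_k$ its value at the top scale. The quantity $A_k(\lambda)$ is nonincreasing in $k$ and nondecreasing in $\lambda$.

Let $\varrho=\lambda(Q)/|Q|>0$. Call a descendant of $Q$ *bad* if its density lies outside $[\varrho/4,4\varrho]$. We have
$$2H_l(Q)=\varrho^{-1/2}\sum_{Q'}\big(\sqrt{\lambda(Q')}-\sqrt{\varrho|Q'|}\big)^2 .$$
Hence the union $E$ of the bad descendants at depth $l$ satisfies
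$$\varrho^{1/2}|E|+\varrho^{-1/2}\lambda(E)\le16H_l(Q).\tag{3.5}$$

We also use Stechkin's inequalities. Given a finite nonnegative sequence with sum $S$, let $\mathrm{tail}(n')$ be its $\ell^2$ norm after the $n'$ largest entries are deleted. Then
$$\mathrm{tail}(n')\le S/\sqrt{n'},\qquad\sum_k4^k\,\mathrm{tail}(16^k)\le CS.\tag{3.6}$$
For the second, bound $\mathrm{tail}(16^k)$ by $\sum_{l\ge k}4^{l+1}a^*_{16^l}$, where $a^*$ is the decreasing rearrangement, and exchange the sums.

**Lemma 3.4 (Martingale differences).** *Let $\Phi$ map a finite measure space into $\mathbb R^4$, with image measure $\lambda$. Suppose that $e\ge0$ and*
$$|u(z)-u(z')|\le|\Phi z-\Phi z'|^2+e(z)+e(z').$$
*Let $\partial_Qu$ be the martingale difference of $u$ obtained by splitting $\Phi^{-1}Q$ according to the children of $Q$. Then, for every $l\ge1$,*
$$\|\partial_Qu\|_2\le C\sum_{j\le l}2^{-j}H_j(Q)+C2^{-l}\ell(Q)^2\sqrt{\lambda(Q)}+C2^l\|e1_{\Phi^{-1}Q}\|_2 .$$

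*Proof.* Normalize so that $\ell(Q)=\lambda(Q)=1$. If some child is bad, then $H_1(Q)\ge c$, and the bound is immediate. Otherwise every child has mass at least $1/64$, so $\|\partial_Qu\|_2\le C\inf_b\int|u-b|$.

Partition $Q$ into *leaves*: the maximal bad descendants of depth at most $l$, and the remaining descendants of depth $l$. The parent $\hat R$ of a leaf $R$ is not bad, so $\lambda(R)\le\lambda(\hat R)\le64|R|$ and $\lambda(\hat R)\ge4|R|$.

Choose $z_R\in\Phi^{-1}\hat R$ at which $e$ is at most its average over that set. Define $U=u(z_R)$ on $R$. Between adjacent leaves with $\ell(R')\le\ell(R)$, the function $U$ jumps by at most $C\ell(R)^2+e(z_R)+e(z_{R'})$. By (3.5), its total variation is therefore at most
$$C\sum_R\ell(R)^3\big(\ell(R)^2+e(z_R)\big)\le C\Big(\sum_{j\le l}2^{-j}H_j(Q)+2^{-l}+2^l\int e\Big).$$

The $L^1$ Poincaré inequality on the cube bounds $\inf_b\int_Q|U-b|\,dx$ by a constant times this total variation. Since $\lambda(R)\le64|R|$, the same bound holds for $\inf_b\int|U-b|\,d\lambda$. Finally,
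$$\int|u-U\circ\Phi|\le\sum_R\lambda(R)\big(C\ell(R)^2+e(z_R)\big)+\int e,$$
which obeys the same bound. ∎

**Lemma 3.5 (Minty coordinates).** *For a suitable constant $C_2$, the map $\Phi_P(z)=\sqrt{a_P}\,(C_2X-\xi_P(z))$ satisfies $\rho(z,z')\le|\Phi_Pz-\Phi_Pz'|^2+C\eta$ whenever $x,x'\in S_P^\eta$.*

*Proof.* Put $v=X'-X$ and $w=C_2v-(\xi_P(z')-\xi_P(z))$. Two applications of (3.1) give
$$\rho\le a_P[w\cdot v-(C_2-2C)|v|^2]+2C\eta.$$
Take $C_2=2C+1/4$. ∎

*Proof of Lemma 3.3 for $d=4$.* After a translation, $\Phi_P$ takes values in a dyadic cube of side comparable to $\sqrt{a_P}$.

Set $k_0=0$, $k_{i+1}=\lfloor(1+\omega)k_i\rfloor+1$ and $\eta_i=4^{-k_{i+2}}$. For $k_i\le k<k_{i+1}$, we have $\eta_i\le\epsilon^{1+\omega}\le e$ and $\eta_i^{-\vartheta}\le C16^k$. So the hypothesis of Lemma 3.4 holds over $S_P^{\eta_i}$, with $Ce$ in place of $e$.

For $a_P>\eta_i$, let $\lambda_P^i$ be the image under $\Phi_P$ of the part of $\pi$ over $S_P^{\eta_i}$. Partition $\Gamma$ by $P$ and by the cube of side $2^{-k}$ containing $\Phi_Pz$. The number of parts is at most
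$$C\sum_{a_P>\eta_i}(1+16^ka_P^2)\le C16^k.$$

To each cube $Q$ of side $2^{-k'}$, with $k_i\le k'<k_{i+2}$, assign the number
$$b_Q=\sum_{j\le k_{i+2}-k'}2^{-j}H_j(Q).$$
Summing first over the cubes of each size gives
$$\sum_Qb_Q\le2\sum_{a_P>\eta_i}\big[A_{k_i}(\lambda_P^i)-A_{k_{i+2}}(\lambda_P^i)\big].$$
Since $\lambda_P^{i+2}\le\lambda_P^i$, the right side telescopes in $i$. By (3.2),
$$\sum_i\sum_Qb_Q\le C\sum_Pa_P\,\mu(P)^{1/2}\le C.\tag{3.7}$$

Let $W_k$ be spanned by the indicators of the parts at level $k$ and of the children of the $16^k$ cubes with the largest $b_Q$. For $1\le l\le k_{i+2}-k$, expand $u$ in martingale differences down to level $k+l$. Apply Lemma 3.4 at level $k'$ with depth $k+l-k'$. The residual at level $k+l$ has norm at most $C(4^{-k-l}+\|e\|_2)$. By orthogonality,
$$\operatorname{dist}(u,W_k)\le C\,\mathrm{tail}(16^k)+C\big(2^{-l}\epsilon+2^l\|e\|_2\big),$$
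where the tail refers to the numbers $b_Q$ of block $i$.

Choose $l=1\vee\lfloor\frac12\log_2(\epsilon/\|e\|_2)\rfloor$. By (3.4), this choice is allowed and makes the last term at most $C\epsilon\Delta$. Take $\mathcal W_k(t_0)=\{W_k\}$ and $B_k(t_0)=C4^k\,\mathrm{tail}(16^k)$. Then (3.6) and (3.7) give $\sum_kB_k(t_0)\le C$. ∎

**Remark 3.6.** Let $\mathcal C$ consist of the single cost $|x-y|^2$ on a bounded subset of $\mathbb R^4$. Then (3.1) holds with one cube, and Lemma 2.1 is ordinary duality. The argument gives
$$\mathbb E|W_2^2(\hat\mu_n,\hat\nu_m)-W_2^2(\mu,\nu)|\le CN^{-1/2}$$
for all $\mu,\nu$. This removes the logarithm from the four-dimensional bounds of [FG, CRLVP].

### 3.6 The case $d=3$, $p=3/2$

Here we use anisotropic balls, analogous to the Macbeath regions of convex geometry.

Let $\phi:\mathbb R^3\to\mathbb R$ have Lipschitz constant at most $C$ on a fixed large ball. Suppose that every $X$ has a slope $\xi(X)$ with
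$$\phi(X+v)\ge\phi(X)+\xi(X)\cdot v-C_0|v|^{3/2}\qquad\text{for all }v.$$
For an accuracy $0<\delta\le C$, define
$$G(X)=\{\xi:\ \phi(X+v)\ge\phi(X)+\xi\cdot v-2C_0|v|^{3/2}-\delta\ \text{ for all }v\},$$
$$\|v\|_X=\delta^{-1}\sup_{\xi\in G(X)}|(\xi-\xi(X))\cdot v|,\qquad\Theta(X)=\frac{|G(X)|}{\delta},\qquad\Lambda(X)=\frac{\operatorname{diam}G(X)}{\delta^{1/3}}.$$

**Lemma 3.7 (Geometry of the slopes).** *The following hold on a fixed bounded neighborhood of the unit cube.*

*(a) We have $c|v|\le\delta^{2/3}\|v\|_X\le\Lambda(X)|v|$ and $c\Lambda\le\Theta\le C\Lambda^3$. The unit ball of $\|\cdot\|_X$ has volume comparable to $\delta^2/\Theta(X)$. Halving $\delta$ changes the norm by at most a factor two.*

*(b) If $\|w\|_X\le c$, the norms at $X$ and $X+w$ are uniformly equivalent. Moreover, $|(\xi-\xi(X))\cdot v|\le C\delta\|v\|_X$ for all $\xi\in G(X+w)$.*

*(c) We have $\int\Theta\le C$ and $\int_{\Lambda>\Lambda_0}\Theta\le C/\Lambda_0$ for $\Lambda_0\ge1$. Suppose that $Q$ is a cube of side $R\ge\Lambda_0^2\delta^{2/3}$ and that $\bigcup_{X\in Q}G(X)$ has diameter at most $CR/(\Lambda_0\delta^{1/3})$. Then*
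$$\int_{Q\cap\{\Lambda\le\Lambda_0\}}\Theta^3\le C|Q|\log^3(2\Lambda_0).$$

*(d) For dyadic $R\in[\delta^{2/3},1]$, we have $\sum_{\ell(Q)=R}\operatorname{diam}\bigcup_{X\in Q}G(X)\le CR^{-5/2}$.*

The proof is in Appendix A. By (b), the norms are slowly varying. The covering lemma for such norms [Hö, §1.4] gives, for any fixed dilation factor, a cover of the cube by balls of a small fixed radius whose dilates have bounded overlap. By (a) and (c), the cover has $O(\delta^{-2})$ balls.

*Proof of Lemma 3.3 for $d=3$.* Put $L=\log n$, which we may assume is large.

If $\Delta>L^{-8}$, use the trivial bound $\|u\|_2\le\epsilon$. This is paid for by including $1\{\Delta_k(t)>L^{-8}/2\}$ in $B_k(t)$. The sum of these indicators over $k\le k_*$ is at most $C\log L+C\log(2+\sqrt n\operatorname{gap}(t))$.

Assume from now on that $\Delta\le L^{-8}$. Then $\epsilon^\omega\le L^{-32}$. Put $\eta=\epsilon^{1+\omega}$.

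*The function $\phi$.* Fix $P$ with $a_P>\eta$, and let $f_*$ be an optimal potential for $c_0$. For $z\in\Gamma$ over $S_P^\eta$, write $\xi_z=-\xi_P(z)$, and set
$$\phi(X')=\max_z\{-f_*(x_z)/a_P+\xi_z\cdot(X'-X_z)-C|X'-X_z|^{3/2}\}.$$
This function satisfies the assumptions of Lemma 3.7. By (3.1), we have $\xi_z\in G(X_z)$ at every accuracy at least $C\eta/a_P$. Also,
$$\rho(z,z')/a_P\le(\xi_{z'}-\xi_z)\cdot(X_{z'}-X_z)+C|X_{z'}-X_z|^{3/2}+C\eta/a_P.\tag{3.8}$$

If $a_P<\epsilon^{1-\omega}$, use the cover at accuracy $C\eta/a_P$. Over each of its balls, $\rho\le C\eta$. So functions that are constant on a subordinate partition approximate $u$ over all these $P$ with total error $C\|e\|_2$. The number of balls is at most
$$C\eta^{-2}\sum_{a_P<\epsilon^{1-\omega}}a_P^2\le C\eta^{-2}\epsilon^{(1-\omega)(2-\vartheta)}\le C\epsilon^{-2}.$$

It remains to treat the cubes with $\delta:=\epsilon/a_P\le\epsilon^\omega$.

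*Scales and exceptional balls.* Temporarily discard the points of $\Gamma$ where $e>\epsilon L^{-5}$. By (3.4), their mass is at most $CL^{-22}$. Let $\lambda$ be the image of the remaining part of $\pi$ over $S_P^\eta$ under $z\mapsto X_z$. Divide $u$ by $a_P$. Then $|u(z)-u(z')|$ is bounded by the right side of (3.8), with its last term replaced by $C\delta L^{-5}$.

Use the accuracies $\delta_j=2^{-j}\delta$ for $0\le j\le j_*=\lceil\log_2L\rceil$. For each $j$, take a cover by balls $B$ and a subordinate partition $\mathcal P_j$. Let $B^*$ be a fixed dilate of $B$ that contains every ball of the next cover meeting $B$. Choose the radii so small that Lemma 3.7(b) applies on $2B^*$.

Take dyadic lengths $R\asymp L^{20}\delta^{2/3}$ and $h\asymp L^{-8}\delta^{2/3}$. Call a cube $Q$ of side $R$ *regular* if $\bigcup_{X\in Q}G(X)$, at accuracy $\delta$, has diameter at most $L^8R^{1/2}$. Call a ball $B$ *regular* if $2B^*$ lies in a regular cube and $\Lambda\le L^2$ at its center.

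By Lemma 3.7(d), the irregular cubes and the $C\delta^{2/3}$-neighborhoods of all cube boundaries have total volume $O(L^{-8})$. By parts (a) and (c), the number of irregular balls is at most
$$C\sum_j\delta_j^{-2}(L^6L^{-8}+L^{-2})\le C\delta^{-2}.$$
In a regular cube $Q$, part (c) gives, at each accuracy $\delta_j$,
$$\int_{Q\cap\{\Lambda\le CL^2\}}\Theta^3\le C|Q|\log^3L.\tag{3.9}$$

*A Poincaré inequality.* In each regular cube of positive mass, let $E$ be the union of its bad descendants of side $h$, as in (3.5). Every other descendant of side $h$ contains some $X_z$. Set $U=u(z)$ on that descendant. For a regular ball at accuracy $\delta_j$, put $\theta_B=|E\cap B^*|/|B^*|$. We claim that
$$\frac1{|B^*|^2}\iint_{(B^*\setminus E)^2}|U(X)-U(X')|\,dX\,dX'\le C\delta_j(\theta_B+L^{-1}).\tag{3.10}$$

Let $\tau=1/\lceil L^2\rceil$ and $v=X'-X$. Among the points $X+i\tau v$ of the segment, retain those outside $E$, and pass to the associated points of $\Gamma$. In the norm of the ball, cubes of side $h$ have diameter $O(\tau^2)$. So a step of parameter length $\tau_i\ge\tau$ changes $u$ by an amount $o_i\ge0$ with
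$$o_i\le\tau_i(\xi_{i+1}-\xi_i)\cdot v+C\delta_j\tau_i^{3/2}+C\delta_j\tau^2.$$
By Lemma 3.7(b), $o_i\le C\delta_j\tau_i$. Dividing by $\tau_i$ and telescoping also gives $\sum_io_i/\tau_i\le C\delta_j\tau^{-1/2}$.

Steps of length $\tau$ therefore contribute at most $C\delta_j\tau^{1/2}$. Longer steps contribute at most $C\delta_j\tau$ times the number of omitted points. When $X,X'$ are independent and uniform in $B^*$, each $X+i\tau v$ has density at most $8/|B^*|$. This proves (3.10).

*The approximation.* If $B$ is regular and $|B\setminus E|>0$, let $u_B$ be the average of $U$ over $B\setminus E$. Otherwise let $u_B$ be any value of $u$ over $B$, or zero if there is none. Let $u_j$ equal $u_B$ on the corresponding part of $\mathcal P_j$. Then $|u-u_{j_*}|\le C\delta/L$.

Consider an intersection of parts of $\mathcal P_j$ and $\mathcal P_{j+1}$ that carries mass and comes from regular balls $B,B'$. On it,
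$$|u_{j+1}-u_j|\le C\delta_j(\theta_B+L^{-1}).$$
For small $\theta_B$, this follows from (3.10), because $B,B'$ and $B^*$ have comparable volumes. Otherwise it follows from the oscillation bound $C\delta_j$.

The terms $\delta_j/L$ produce a total uniform error $O(\delta/L)$. The other terms have $L^2$ norms whose sum is at most $CS_j$, where
$$S_j=\sum_{B\text{ regular}}\delta_j\theta_B\sqrt{\lambda(B^*)}.$$

In a regular cube $Q$ of density $\varrho$, we have $\lambda(B^*)\le C\varrho|B^*|+\lambda(B^*\cap E)$. Also, $\delta_j^2/|B^*|\asymp\Theta$ on $B^*$. By bounded overlap, the contribution of $Q$ to $S_j$ is at most
$$C\varrho^{1/2}\int_E\Theta^{1/2}+C\Big(\lambda(E)\int_E\Theta\Big)^{1/2},$$
with both integrals restricted to $\Lambda\le CL^2$. Hölder's inequality, (3.5) and (3.9) bound this by
$$CH(Q)^{5/6}\big(\varrho^{1/2}|Q|\log^3L\big)^{1/6},$$
where $H(Q)=H_l(Q)$ for $l=\log_2(R/h)$. Index the affinities by side length. A further application of Hölder's inequality gives
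$$S_j\le C(\log L)^{1/2}\mu(P)^{1/12}\big(A_R(\lambda)-A_h(\lambda)\big)^{5/6}.\tag{3.11}$$

Now restore the factors $a_P$ and consider all $P$ together. Keep $u_0$, and keep the increments on all intersections that involve an irregular ball. For each $j$, also keep the increments on the $\lceil\epsilon^{-2}/\log^2L\rceil$ intersections with the largest terms. These are chosen among $O(L^2\epsilon^{-2})$ intersections that depend only on $t_0$. The resulting spans therefore form an admissible family.

By (3.6), the error on the retained points is at most
$$C\epsilon/L+C\epsilon\log L\sum_j\sum_Pa_PS_j.$$
The approximant is bounded by $C\epsilon\log L$, so the discarded points add $O(\epsilon/L)$.

*Summation over levels.* Let $\lambda_P^k$ be the measure $\lambda$ before any points are discarded, and put $H_{P,k}=A_R(\lambda_P^k)-A_h(\lambda_P^k)$. Discarding a mass $w_P$ increases this difference by at most $\sqrt{w_P}$. Hölder's inequality in each generation gives
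$$\sum_Pa_P\mu(P)^{1/12}w_P^{5/12}\le CL^{-9}.$$
So it suffices to include in $B_k(t_0)$ the quantity
$$C/L+C(\log L)^{5/2}\sum_Pa_P\mu(P)^{1/12}H_{P,k}^{5/6}.$$

The measures $\lambda_P^k$ decrease with $k$, and the range from $R$ to $h$ spans $O(\log L)$ levels. Telescoping gives $\sum_kH_{P,k}\le C\mu(P)^{1/2}\log L$. There are $O(L)$ levels, so Hölder's inequality and (3.2) bound the sum of the displayed quantities by $CL^{1/6}(\log L)^{10/3}$. ∎

This completes the proofs of Theorem 1.2 and Theorem 1.1(a).

## 4. Proof of the lower bound

Theorem 1.1(b) of [LOW] gives $\mathcal R_{n,m}\ge cN^{-s/(d\vee2s)}$ for all $p,q>0$ and large $N$. This settles the cases $d\ne2s$ and $d=4$.

### 4.1 The cases $d=1$ and $d=2$

We use the following result [LOW, §4, Lemma 4.4(a) and Step 5]. For $0<p<2$ and $q>0$, there is a measure $\mu=\nu$ on the unit ball consisting of finitely many atoms and a uniform part on a cube $Q$, with the following property. For large $N$, on an event of probability at least $1/2$,
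$$D_{p,q}^p(\hat\mu_n,\hat\nu_m)\ge cW_p^p(P,P').$$
Here $P,P'$ are the empirical measures of the observations that fall in $Q$. The event depends only on which atom or cube contains each observation. On it, at least one twelfth of each sample falls in $Q$.

Condition on this information and use the convexity of the transport cost. It suffices to bound $\mathbb EW_p^p(P_k,\mathrm{Leb})$ from below, where $P_k$ is a uniform empirical measure on the unit cube and $N/12\le k\le N$.

For $(d,p)=(2,1)$, the Ajtai–Komlós–Tusnády theorem [AKT] gives the lower bound $c\sqrt{\log k/k}$.

For $(d,p)=(1,1/2)$, we use the standard Faber–Schauder argument; see [BL2] for matching with such costs. Let $T_I$ be the tent function of height one on a dyadic interval $I$. For every choice of signs, $\sum_{|I|\ge1/k}\pm|I|^{1/2}T_I$ has bounded $1/2$-Hölder constant. Second and fourth moments give $\mathbb E|(P_k-\mathrm{Leb})(T_I)|\ge c\sqrt{|I|/k}$. Choosing the signs to match yields the lower bound $ck^{-1/2}\log k$.

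This proves Theorem 1.1(b).

### 4.2 The case $d=3$

By symmetry, scaling and isometric embedding, it suffices to construct measures on bounded subsets of $\mathbb R^3$ and $\mathbb R^6$. In this subsection, $K$, $J$ and $c_\gamma$ refer to the original GW kernel with $p=3/2$. Put $L=\lfloor\frac17\log_2N\rfloor$.

**Step 1: atoms at every scale.** Let $Q_0$ be a small fixed cube centered at $0\in\mathbb R^3$. Put $\theta=cL^{-1/3}$. Consider the $L$ consecutive dyadic scales $R$ just below the side of $Q_0$, in decreasing order.

At scale $R$, choose a maximal $R$-separated subset of $Q_0\setminus\bigcup B(x_I,\theta R_I)$. The union is over the points chosen earlier, and $R_I$ is the scale of $x_I$. The excluded volume is at most $CL\theta^3|Q_0|\le|Q_0|/2$. So each scale contributes order $R^{-3}$ points, and distinct points satisfy
$$|x_I-x_{I'}|\ge\theta(R_I\vee R_{I'}).$$

Give $x_I$ a mass $w_I$ proportional to $R_I^3$, with small total mass $\tau$. Thus $w_I\asymp\tau R_I^3/L$. Counting the points at each scale gives
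$$\sum_{0<|x_{I'}-x_I|\le r}w_{I'}\le C\frac\tau L\big(Lr^3+(r/\theta)^3\big)\le C\tau r^3.\tag{4.1}$$

**Step 2: a potential with conical points.** Let $\varphi(v)=-|v|\chi(v)$, where $\chi$ is smooth, equals one for $|v|\le1/4$, and vanishes for $|v|\ge1/2$. Put
$$F_0(x)=\sum_IR_I^{3/2}\varphi\big((x-x_I)/R_I\big).$$
The terms at scale $R$ form a semiconcave function with upper Taylor remainder at most $C\min\{R^{1/2}|v|,R^{-1/2}|v|^2\}$. These bounds sum to $C|v|^{3/2}$.

At $x_I$, the terms at scale $R_I$ change by exactly $-R_I^{1/2}|v|$ for $|v|\le R_I/4$. Using the separation of the points, we obtain bounded vectors $\xi_I$ such that
$$F_0(x_{I'})-F_0(x_I)\le\xi_I\cdot v+C|v|^{3/2}-\theta R_I^{3/2},\qquad v=x_{I'}-x_I\ne0.$$
Hence, for any $\sigma_I\in\{0,1\}$, the bounded function $F=F_0-\sum_I\sigma_I\theta R_I^{3/2}1_{\{x_I\}}$ satisfies
$$F(x_{I'})-F(x_I)\le\xi_I\cdot v+C|v|^{3/2}.\tag{4.2}$$

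**Step 3: realizing the slopes in a GW problem.** As in [LOW], we use reference atoms. For $i=1,2,3$, let $e_i$ be the coordinate vectors of $\mathbb R^3$, and put
$$a_i=ie_i\in\mathbb R^3,\qquad b_i=(a_i,0),\qquad b_i'=(a_i,\varepsilon e_i)\in\mathbb R^6,\qquad t_i(x)=|x-a_i|^q.$$

For small $\varepsilon$, there is a point $y_*=(O(\varepsilon^2),\frac\varepsilon2(1,1,1))$ with $|y_*-b_i|=|y_*-b_i'|=|a_i|$ for all $i$. The six vectors $y_*-b_i$ and $y_*-b_i'$ are linearly independent. So, for small $Q_0$ and $\kappa_0$, the inverse function theorem gives points $y_I$ near $y_*$ with
$$|y_I-b_i|^q=t_i(x_I),\qquad|y_I-b_i'|^q=t_i(x_I)-\kappa_{I,i}.$$
These points depend continuously on the parameters $\kappa_I\in[-\kappa_0,\kappa_0]^3$.

Let $\nu$ give mass $w_I$ to $y_I$, a small mass $w_0\ge\tau$ to each reference atom other than $b_1$, and the remaining mass to $b_1$. Define $X(y_I)=x_I$ and $X(b_i)=X(b_i')=a_i$. Set $\mu=X_\#\nu$ and $\pi=(X,\mathrm{id})_\#\nu$.

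For $x=x_I+v\in Q_0$, the reference atoms contribute to $c_\pi(x,y_I)-c_\pi(x_I,y_I)$ at least
$$3w_0\sum_i\operatorname{sgn}(\kappa_{I,i})|\kappa_{I,i}|^{1/2}\nabla t_i(x_I)\cdot v+cw_0|v|^{3/2}.$$
The last term comes from the atoms $b_i$, since $(t_1,t_2,t_3)$ is bi-Lipschitz on $Q_0$. The first comes from the atoms $b_i'$, by convexity of $|\cdot|^{3/2}$. The Taylor error $O(w_0|v|^2)$ is absorbed into the last term.

For the other atoms, decompose the kernel into the annular pieces of (2.1). By (4.1), when $x$ is one of the points $x_{I'}$, their contribution is $\xi'_I\cdot v+O(\tau|v|^{3/2})$. Here $|\xi_I'|\le C\tau$, and $\xi'_I$ depends continuously on all the parameters.

The coefficient of $v$ in the last display is a homeomorphic function of $\kappa_I$, and its range contains a fixed ball about zero. For small $\varsigma>0$ and $\tau$, Brouwer's theorem therefore gives parameters for which this coefficient equals $\varsigma\xi_I-\xi_I'$ for every $I$. By (4.2), for all pairs of points $x=x_{I'}$ and $x_I$,
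$$c_\pi(x,y_I)-c_\pi(x_I,y_I)\ge\varsigma[F(x)-F(x_I)]+cw_0|x-x_I|^{3/2}.\tag{4.3}$$

Call a pair $(x,y)\in\operatorname{supp}\mu\times\operatorname{supp}\nu$ *mismatched* if $x$ and $X(y)$ lie in different sets among $\{a_1\},\{a_2\},\{a_3\},Q_0$. These sets have separated distances from $a_1$, and $(a_1,b_1)$ carries most of the mass of $\pi$. Also, $K$ is small on $\operatorname{supp}\pi\times\operatorname{supp}\pi$.

Set $F(a_i)=0$. There is then $c_*>0$, depending only on $q$, such that every mismatched pair satisfies
$$c_\pi(x,y)-c_\pi(X(y),y)\ge\varsigma[F(x)-F(X(y))]+c_*.\tag{4.4}$$
The constants are chosen in the order $w_0$, $\varepsilon$, $(Q_0,\kappa_0)$, $\varsigma$, $\tau$, independently of $N$.

**Step 4: the quadratic term.** Every atom has mass at least $cN^{-1/2}$. So $\hat\mu_n\le2\mu$ and $\hat\nu_m\le2\nu$ outside an event of probability $O(1/N)$. Assume these inequalities, and let $\gamma\in\Pi(\hat\mu_n,\hat\nu_m)$.

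Put $\hat\pi=(X,\mathrm{id})_\#\hat\nu_m$ and $v=x-X(y)$. Let $\mathcal L$ be the $\gamma$-mass of the mismatched pairs, and let $\mathcal I$ be the $\gamma$-integral of $|v|^{3/2}$ over the other pairs. We have
$$J(\gamma)-J(\hat\pi)=\int[c_{\hat\pi}(x,y)-c_{\hat\pi}(X(y),y)]\,d\gamma+J(\gamma-\hat\pi).$$

The last term is the $\gamma\otimes\gamma$-integral of a mixed second difference of $K$, with displacements $v,v'$. That difference vanishes unless both displacements are nonzero. Since $\gamma(v\ne0)\le Cw_0$, the terms involving a mismatched pair contribute at most $Cw_0\mathcal L$, with $C$ depending only on $q$.

For the other terms, the annular piece at scale $r$ has mixed difference at most $Cr^{\alpha-3/2}(|v|^{3/2}+|v'|^{3/2})$. It vanishes unless one of $x,X(y)$ is at distance comparable to $r$ from one of $x',X(y')$. By (4.1), these terms contribute at most $C\tau\mathcal I$.

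Both contributions are absorbed by the positive terms in (4.3) and (4.4). Minimizing over $\gamma$, and using $D_{p,q}^p(\mu,\nu)\le J(\pi)$, gives
$$D_{p,q}^p(\hat\mu_n,\hat\nu_m)-D_{p,q}^p(\mu,\nu)\ge\varsigma(\hat\mu_n-X_\#\hat\nu_m)(F)-|J(\hat\pi)-J(\pi)|-2\|c_{\hat\pi}-c_\pi\|_\infty.$$
The last two terms have expectation $O(N^{-1/2})$. The first of them is the error of a bounded $V$-statistic. The second is the supremum of an empirical process over a class with polynomial covering numbers.

**Step 5: conclusion.** Choose $\sigma_I=1$ exactly when $\hat\mu_n(x_I)<\hat\nu_m(y_I)$. The term involving $F_0$ has mean zero. Binomial second and fourth moments give
$$\mathbb E\big(\hat\nu_m(y_I)-\hat\mu_n(x_I)\big)_+\ge c\sqrt{w_I/N}.$$
Therefore
$$\mathbb E(\hat\mu_n-X_\#\hat\nu_m)(F)\ge\frac{c\theta}{\sqrt{LN}}\sum_IR_I^3\ge c\theta\sqrt{L/N}\ge cL^{1/6}N^{-1/2}.$$
This proves Theorem 1.1(c). ∎

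## Appendix A. Proof of Lemma 3.7

**(a)** The convex set $G(X)$ contains the ball of radius $c\delta^{1/3}$ about $\xi(X)$. This gives the inequalities. The unit ball of the norm is $\delta$ times the polar of $\operatorname{conv}(\pm(G(X)-\xi(X)))$, so John's theorem gives its volume. Finally, the midpoint of $\xi(X)$ and any element of $G(X)$ belongs to $G(X)$ at accuracy $\delta/2$.

**(b)** Normalize so that $X=0$, $\phi(0)=0$ and $\xi(0)=0$. Let $\|w\|_0\le1$ and $\xi\in G(w)$, and put $b=\xi\cdot w-\phi(w)$. Since $|w|^{3/2}\le C\delta$,
$$\xi\cdot v\le\phi(v)+b+C|v|^{3/2}+C\delta\qquad\text{for all }v.$$
As $\phi+C_0|\cdot|^{3/2}\ge0$, it follows that $c'\delta(\delta+b_+)^{-1}\xi\in G(0)$ for a small constant $c'$. Hence
$$b\le\xi\cdot w+C\delta\le\|w\|_0(\delta+b_+)/c'+C\delta.$$

For $\|w\|_0\le c'/2$, this gives $b_+\le C\delta$, so $G(w)\subset CG(0)$. This proves the slope bound and $\|\cdot\|_w\le C\|\cdot\|_0$. Shrinking the radius and exchanging the two points gives the reverse inequality.

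**(c)** We use a slicing argument in the spirit of [AAC]. Adding two defining inequalities shows that
$$(\xi-\xi')\cdot(X-X')\ge-C|X-X'|^{3/2}-C\delta\qquad(\xi\in G(X),\ \xi'\in G(X')).\tag{A.1}$$

*Claim.* Let $G(X)\subset\mathbb R^l$ be compact convex sets satisfying (A.1), indexed by a set $Y\subset\mathbb R^l$ of diameter at most $CR$. Suppose that each has diameter at most $b_0$, where $\delta^{1/3}\le b_0\le CR^{1/2}$, and that their union has diameter at most $CR/b_0$. Then the upper integral satisfies
$$\int_Y|G(X)|^3\,dX\le C(\delta R)^l\log^l(2b_0\delta^{-1/3}).$$

We argue by induction on $l$, the case $l=0$ being trivial. Points with $\operatorname{diam}G\le\delta^{1/3}$ contribute at most $C(\delta R)^l$. Fix a dyadic value $b\ge\delta^{1/3}$, and consider the points with $\operatorname{diam}G\in(b,2b]$.

Choose $\xi_X\in G(X)$, and group these points by the cube of side $b^2$ that contains $X+b\xi_X$. There are $O((R/b^2)^l)$ groups. By (A.1), within one group the positions vary by $O(b^2)$ and the slopes by $O(b)$.

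Split each group into boundedly many subgroups with two further properties:

- The positions have diameter at most $c''b^2$, where $c''$ is as small as we wish.
- In some fixed coordinate, say the first, the projections of all the sets $G(X)$ contain a common interval $[a-cb,a+cb]$.

Write $X=(X_1,\bar X)$. Apply (A.1) to slopes whose first coordinates are the two endpoints of that interval. For small $c''$, we obtain
$$|X_1-X_1'|\le C|\bar X-\bar X'|+C\delta/b.\tag{A.2}$$
So the subgroup lies within $C\delta/b$ of a Lipschitz graph.

Let $\bar G(X)$ be the slice of $G(X)$ at first coordinate $a$. By convexity, $|G(X)|\le Cb|\bar G(X)|$. By (A.2) and $b\ge\delta^{1/3}$, the slices satisfy (A.1) in dimension $l-1$.

Over each $\bar X$, choose a point that nearly maximizes $|G|$. Apply the induction hypothesis with $b^2$ and $2b$ in place of $R$ and $b_0$. The subgroup contributes at most
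$$C\,\frac\delta b\,b^3(\delta b^2)^{l-1}\log^{l-1}(2b_0\delta^{-1/3}).$$
Summing over the subgroups and over $b$ proves the claim.

For $l=3$, the claim gives the bound on $Q$. With $R\asymp1$, it also gives $\int_{\Lambda\le\Lambda_0}\Theta^3\le C\log^3(2\Lambda_0)$. Since $\Theta\ge c\Lambda$, summing over dyadic values of $\Lambda$ gives the other two bounds.

**(d)** Translate the center of $Q$ to zero, and subtract an affine function so that $\phi(0)=0$ and $\xi(0)=0$. Then $\phi\ge-CR^{3/2}$ on the ball of radius $2R$.

For $X\in Q$ and $\xi\in G(X)$, test the defining inequality at the point $\pm2Re_i$ corresponding to the largest coordinate of $\xi$ in absolute value. This gives
$$R|\xi|\le C\sum_{i=1}^3\big[\phi(2Re_i)+\phi(-2Re_i)-2\phi(0)\big]+CR^{3/2}.$$
The second differences are unaffected by the affine subtraction. Along each row of cubes, they telescope to $O(R)$, because the original function $\phi$ is Lipschitz. Summing over all cubes therefore bounds $R$ times the required sum by $C(R^{-1}+R^{-3/2})$. ∎

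## References

[AAC] G. Alberti, L. Ambrosio and P. Cannarsa, On the singularities of convex functions, *Manuscripta Math.* 76 (1992).

[AKT] M. Ajtai, J. Komlós and G. Tusnády, On optimal matchings, *Combinatorica* 4 (1984).

[BL1] S. Bobkov and M. Ledoux, A simple Fourier analytic proof of the AKT optimal matching theorem, *Ann. Appl. Probab.* 31 (2021).

[BL2] S. Bobkov and M. Ledoux, Transport inequalities on Euclidean spaces for non-Euclidean metrics, *J. Fourier Anal. Appl.* 26 (2020).

[BW] X. Bei and W. Wu, The optimizer's windfall: bounding hindsight gain under random restrictions, arXiv:2611.03468.

[CKP] B. Carl, I. Kyrezi and A. Pajor, Metric entropy of convex hulls in Banach spaces, *J. London Math. Soc.* 60 (1999).

[CRLVP] L. Chizat, P. Roussillon, F. Léger, F.-X. Vialard and G. Peyré, Faster Wasserstein distance estimation with the Sinkhorn divergence, *NeurIPS* (2020).

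[FG] N. Fournier and A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, *Probab. Theory Related Fields* 162 (2015).

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[HSM] S. Hundrieser, T. Staudt and A. Munk, Empirical optimal transport between different measures adapts to lower complexity, *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024).

[KW] K. Kato and B. Wang, Minimax rates for estimating optimal transport distances with vanishing separation, arXiv:2611.37713.

[LOW] P. K. Leung, R. Okada and S. L.-H. Wong, The rate of convergence of empirical $(p,q)$-Gromov–Wasserstein distances, arXiv:2611.26499.

[LOW1] P. K. Leung, R. Okada and S. L.-H. Wong, Sample complexity for the 2-Gromov–Wasserstein distance, arXiv:2607.27514.

[Me] F. Mémoli, Gromov–Wasserstein distances and the metric approach to object matching, *Found. Comput. Math.* 11 (2011).

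[Mi] G. Minty, Monotone (nonlinear) operators in Hilbert space, *Duke Math. J.* 29 (1962).

[Pa] V. Paliy, Empirical convergence of even-order Gromov–Wasserstein functionals, arXiv:2605.11108.

[St] K.-T. Sturm, The space of spaces, *Mem. Amer. Math. Soc.* 290 (2023).

[Ta] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, Springer, 2014.

[vW] A. van der Vaart and J. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.

[ZGMS] Z. Zhang, Z. Goldfeld, Y. Mroueh and B. Sriperumbudur, Gromov–Wasserstein distances: entropic regularization, duality and sample complexity, *Ann. Statist.* 52 (2024).
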